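\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Elliptic Monge--Amp\`ere equations in four-dimensional geometry:
a short proof of the classification by $\{e\}$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Kruglikov's theorem that a
nondegenerate elliptic Monge--Amp\`ere pair on a four-manifold is classified
by a canonical $\{e\}$-structure. First we find the Nijenhuis tensor of the
pair by evaluating one 3-form on the kernel of a complex 2-form. Then we
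obtain the frame by dividing one commutator by one complex function. The
argument also works under a strictly weaker hypothesis than the original one.
\end{abstract}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

An $\{e\}$-structure on a manifold is a field of frames. A geometric object
which determines such a field, and can be recovered from it, has the same
equivalence problem as the frame, and the latter problem is classical
(\cite{St}). Kruglikov (\cite[Theorem~3]{K1}, see also \cite{K2}) carried out
this reduction for nondegenerate elliptic Monge--Amp\`ere equations in two
variables. Such an equation is a pair of 2-forms $(\omega,\theta)$ on a
four-manifold, and it defines an almost complex structure $j$. Here we prove
his theorem, with the same frame and all four of its tables, in a simpler way.

The paper has two chapters.

In chapter~1 we define a vector field $P$ by
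$d\theta=\frac12\iota_P\omega^2$ and show that the Nijenhuis tensor of $j$ is
\[
N_j=\theta\otimes P-\omega\otimes jP .
\]
This identity is implicit in the tables of \cite{K1}, where it appears only at
the end. The way to it there goes through an analysis of the eigenvalues of
$j$, a long expansion of $\iota_{N_j(X,Y)}\theta$, an auxiliary vector-valued
form and three lemmas. We prove it first, by a single use of Cartan's formula
for the form $\Om=\omega-i\theta$.

The closest earlier argument is due to De~Paris and Vinogradov
(\cite[\S3]{DV}) and is written there for the hyperbolic case. They build two
vector fields from normalized bases of the two characteristic distributions,
check independence of the bases, and factor the curvatures through these
fields. Then they relate the fields to $d\theta$ by testing on triples of
basis vectors. Our identity is the elliptic counterpart of their formulae,
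and it rests on the same use of the kernel of a degenerate 2-form. The saving
comes from starting with $d\theta$: no bases, projectors or curvatures are
needed. The form $\Om$ is standard (see \cite{B}), and so is the kernel
argument when the complex form is closed (cf.\ \cite{H}).

In chapter~2 we show that the frame is generated over $\C$ by the two fields
\[
P\qquad\text{and}\qquad \frac{[P,jP]}{\Om(P,[P,jP])}.
\]
The commutator is taken from \cite{K1}. Dividing it by a complex function
replaces the successive normalizations made there, and the tables follow from
complex bilinearity. Nondegeneracy says that the real part of the denominator
is nonzero, while the proof needs only that the denominator itself is nonzero.
Related frames were constructed by Kushner (\cite{Ku}, \cite{KLR}); we cite
these two works following \cite{DV} and have not compared their proofs with
ours. No result of the works mentioned is used in the proofs below.

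\chapter{The Nijenhuis tensor of an elliptic Monge--Amp\`ere pair}

Recall (\cite{L}, \cite{LRC}) that a 2-form $\theta$ on a symplectic manifold
$(M^4,\omega)$ encodes a Monge--Amp\`ere equation, whose solutions are the
surfaces on which both forms vanish. Define an endomorphism $j$ of $TM$ and
two complex 2-forms by
\[
\theta(X,Y)=\omega(jX,Y),\qquad \Om=\omega-i\theta,\qquad
\Ob=\omega+i\theta .
\]
Everything is smooth. We write $\iota_X$ for insertion into the first
argument, and wedge products are sums over shuffles with no numerical factors.

If $j^2=-1$, each tangent space is a complex plane, with multiplication
$(a+ib)\cdot X=aX+b\,jX$. In this case
\begin{equation}\label{lin}
\Om(jX,Y)=\theta(X,Y)+i\omega(X,Y)=i\,\Om(X,Y).
\end{equation}
So $\Om$ is complex linear and $\Ob$ is antilinear in each argument. The form
$\Om$ is nondegenerate on $TM$, because its real part is.

The following fact is well known (cf.\ \cite[Proposition~4]{K1}; the
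contraction used in the proof occurs in \cite[\S2]{B}).

\begin{prop}\label{alg}
We have $j^2=-1$ if and only if $\theta\wedge\omega=0$ and
$\theta^2=\omega^2$.
\end{prop}

\begin{proof}
Contract the first relation with $jX$ and the second with $X$. This gives
\[
\iota_{j^2X}\omega\wedge\omega=\iota_{jX}\theta\wedge\omega
=-\iota_{jX}\omega\wedge\theta=-\iota_X\theta\wedge\theta
=-\iota_X\omega\wedge\omega .
\]
Hence $j^2X+X$ annihilates the volume form $\omega^2$, and so it is zero.
Conversely, if $j^2=-1$, then $\Om$ is a skew bilinear form on a complex
plane. It is therefore decomposable, and
$0=\Om^2=\omega^2-\theta^2-2i\,\theta\wedge\omega$.
\end{proof}

\begin{dfn}
When these conditions hold, $(\omega,\theta)$, or equivalently $(\omega,j)$,
is an \emph{elliptic Monge--Amp\`ere pair}. An \emph{isomorphism} of pairs is
a diffeomorphism, or a germ of one, which carries both tensors of the first
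pair to those of the second.
\end{dfn}

Fix such a pair. Since $\omega^2$ is a volume form, there are a unique vector
field $P$ and a unique 1-form $\alpha$ with
\begin{equation}\label{P}
d\theta=\tfrac12\,\iota_P\omega^2=\omega\wedge\alpha,\qquad
\alpha=\iota_P\omega=\re\Om(P,\cdot).
\end{equation}
In \cite{K1} the field $P$ is denoted by $X_\alpha$. The Nijenhuis tensor is
\[
N_j(X,Y)=[jX,jY]-j[jX,Y]-j[X,jY]-[X,Y].
\]

\begin{prop}\label{main}
For all tangent vectors $X,Y$,
\begin{equation}\label{N}
N_j(X,Y)=-i\,\Ob(X,Y)\cdot P=\theta(X,Y)\,P-\omega(X,Y)\,jP .
\end{equation}
\end{prop}

\begin{proof}
Let $X,Y,Z$ be real vector fields. Extend forms and commutators complex
linearly to $TM\otimes\C$, and put $U=X+ijX$, $V=Y+ijY$. By \eqref{lin}, all
fields of this shape lie in the kernel of $\Om$, and $\Ob(U,V)=4\,\Ob(X,Y)$.
Expanding the commutator, we get
\[
[U,V]=-N_j(X,Y)+i\,(W+ijW),\qquad W=[jX,Y]+[X,jY].
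\]
We now evaluate $d\Om(U,V,Z)$ in two ways.

In Cartan's formula for $d\Om$, five of the six terms have $U$ or $V$ as an
argument of $\Om$, and so vanish. What remains is
\[
d\Om(U,V,Z)=-\Om([U,V],Z)=\Om(N_j(X,Y),Z).
\]
On the other hand, $d\omega=0$ and $\Om\wedge\Ob=2\omega^2$, so \eqref{P}
gives $d\Om=-\frac i4\,\iota_P(\Om\wedge\Ob)$. The only shuffle that survives
is the one placing both $U$ and $V$ in $\Ob$:
\[
d\Om(U,V,Z)=-\tfrac i4\,\Om(P,Z)\,\Ob(U,V)=-i\,\Ob(X,Y)\,\Om(P,Z).
\]
The two values agree for every $Z$. Since $\Om$ is complex bilinear and
nondegenerate on $TM$, formula \eqref{N} follows.
\end{proof}

\begin{cor}
The tensor $N_j$ vanishes exactly at the zeros of $P$, that is, of $d\theta$.
At all other points its image is the plane
$\Pi=\C\cdot P=\langle P,jP\rangle$. \qed
\end{cor}

\chapter{The canonical $\{e\}$-structure}

We recall the hypothesis of the theorem (\cite[Definition~4]{K1}).

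\begin{dfn}
An elliptic pair is \emph{nondegenerate} at a point if, at this point,
$N_j\ne0$ and the restriction of $d\alpha$ to $\Pi=\operatorname{Im}N_j$ is
nonzero.
\end{dfn}

Consider the complex function
\[
c=\Om(P,[P,jP]).
\]

\begin{lem}\label{c}
The pair is nondegenerate exactly at the points where $\re c\ne0$.
\end{lem}

\begin{proof}
By \eqref{lin} and \eqref{P}, the functions $\alpha(P)$ and $\alpha(jP)$
vanish identically. Hence $d\alpha(P,jP)=-\alpha([P,jP])=-\re c$. It remains
to apply the corollary, noting that $c=0$ wherever $P=0$.
\end{proof}

On the open set $\{c\ne0\}$ define
\begin{equation}\label{frame}
P_1=P,\qquad P_2=jP_1,\qquad Q_1=c^{-1}\cdot[P,jP],\qquad Q_2=-jQ_1 .
\end{equation}
Then $\Om(P_1,Q_1)=1$. So $P_1,Q_1$ is a complex basis at each point, and the
four fields form a real frame. We arrive at the classification.

\begin{theorem}
Let $(\omega,j)$ be an elliptic Monge--Amp\`ere pair which is nondegenerate
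or, more generally, satisfies $c\ne0$. Then \eqref{frame} is a canonical
$\{e\}$-structure. A diffeomorphism, local or global, is an isomorphism of two
such pairs if and only if it carries the frame of the first to the frame of
the second. In this frame the tensors $\omega$, $N_j$, $j$, $\alpha$ have the
following values, the row giving the first argument:
\[
\begin{array}{|c||r|r|r|r|}\hline
\omega&P_1&P_2&Q_1&Q_2\\ \hline\hline
P_1&0&0&1&0\\ \hline
P_2&0&0&0&1\\ \hline
Q_1&-1&0&0&0\\ \hline
Q_2&0&-1&0&0\\ \hline
\end{array}
\qquad
\begin{array}{|c||r|r|r|r|}\hline
N_j&P_1&P_2&Q_1&Q_2\\ \hline\hline
P_1&0&0&-P_2&P_1\\ \hline
P_2&0&0&-P_1&-P_2\\ \hline
Q_1&P_2&P_1&0&0\\ \hline
Q_2&-P_1&P_2&0&0\\ \hline
\end{array}
\]
\[
\begin{array}{|c||r|r|r|r|}\hline
X&P_1&P_2&Q_1&Q_2\\ \hline\hline
jX&P_2&-P_1&-Q_2&Q_1\\ \hline
\end{array}
\qquad
\begin{array}{|c||r|r|r|r|}\hline
X&P_1&P_2&Q_1&Q_2\\ \hline\hline
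\alpha(X)&0&0&1&0\\ \hline
\end{array}
\]
\end{theorem}

\begin{proof}
Nondegeneracy implies $c\ne0$ by Lemma~\ref{c}. The table for $j$ is read off
from \eqref{frame}. Since $P_k=i^{k-1}\cdot P_1$ and $Q_l=i^{1-l}\cdot Q_1$,
complex bilinearity gives
\[
\Om(P_1,P_2)=\Om(Q_1,Q_2)=0,\qquad \Om(P_k,Q_l)=i^{k-l}\qquad(k,l=1,2).
\]
The real parts of these numbers are the tables for $\omega$ and for
$\alpha=\omega(P_1,\cdot)$. Substituting the same numbers into \eqref{N}, we
get
\[
N_j(P_1,P_2)=N_j(Q_1,Q_2)=0,\qquad N_j(P_k,Q_l)=i^{l-k-1}\cdot P_1,
\]
which is the table for $N_j$.

An isomorphism of pairs respects $\omega$, $\theta$, $j$, the differential and
the commutator. Hence it respects $P$, $c$ and the frame \eqref{frame}.
Conversely, a diffeomorphism matching the frames matches $\omega$ and $j$,
because in both frames these tensors are given by the same constant tables.
\end{proof}

\begin{rk}
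For a nondegenerate pair, \eqref{frame} is the frame of \cite{K1}. There $P_1$
is the real multiple of $P$ whose $\omega$-product with a vector satisfying
$\alpha=1$ equals $1$, so it is $P$. The field $Q_2$ is chosen there in
$\C\cdot[P_1,P_2]$ so that $N_j(P_1,Q_2)=P_1$. By \eqref{N} this means
$\Om(P_1,Q_2)=-i$, which singles out our $Q_2$. Both constructions have
$P_2=jP_1$ and $Q_1=jQ_2$.
\end{rk}

\begin{rk}
The condition $c\ne0$ says that $N_j\ne0$ and $[P,jP]\notin\Pi$, that is, the
first derivative of $\Pi$ is three-dimensional. It is strictly weaker than
nondegeneracy. On $\R^4(x,y,u,v)$ take
\[
p_1=du+x\,dy,\qquad p_2=dy,\qquad q_1=dx,\qquad q_2=dv-u\,dy,
\]
\[
\omega=p_1\wedge q_1+p_2\wedge q_2,\qquad
\theta=p_1\wedge q_2-p_2\wedge q_1 .
\]
Then $\theta\wedge\omega=0$ and $\theta^2=\omega^2$. From
$dp_1=q_1\wedge p_2$ and $dq_2=-p_1\wedge p_2$ we get $d\omega=0$ and
$d\theta=\omega\wedge dx$. Thus $\alpha=dx$ is closed, and the pair is
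degenerate at every point. However,
\[
P=\partial_u,\qquad jP=\partial_y-x\,\partial_u+u\,\partial_v,\qquad
[P,jP]=\partial_v,\qquad c=-i,
\]
so the theorem applies. On the Lagrangian surfaces $u=f_x$,
$v=-f_y-\frac12x^2$, the condition $\theta=0$ is the equation
\[
f_{xx}(f_{yy}+f_x)-(f_{xy}+x)^2=1 .
\]
\end{rk}

\begin{thebibliography}{KLR}

\bibitem[B]{B} B.~Banos, \emph{Monge--Amp\`ere equations and generalized
complex geometry. The two-dimensional case}, J. Geom. Phys. {\bf57} (2007),
841--853; arXiv:math/0603432.

\bibitem[DV]{DV} A.~De~Paris, A.\,M.~Vinogradov, \emph{Scalar differential
invariants of symplectic Monge--Amp\`ere equations}, Cent. Eur. J. Math.
{\bf9} (2011), 731--751; arXiv:1102.0426.

\bibitem[H]{H} N.~Hitchin, \emph{The moduli space of special Lagrangian
submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf25} (1997),
503--515.

\bibitem[K1]{K1} B.\,S.~Kruglikov, \emph{Some classificational problems in
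four-dimensional geometry: distributions, almost complex structures and
Monge--Amp\`ere equations}, arXiv:dg-ga/9611005; journal version in Sb. Math.
{\bf189}:11 (1998), 1643--1656. Statement numbers refer to the arXiv text.

\bibitem[K2]{K2} B.\,S.~Kruglikov, \emph{Symplectic and contact Lie algebras
with an application to Monge--Amp\`ere equations}, Trudy Mat. Inst. Steklova
{\bf221} (1998), 232--246; arXiv:dg-ga/9709004.

\bibitem[Ku]{Ku} A.\,G.~Kushner, \emph{Monge--Amp\`ere equations and
$e$-structures}, Dokl. Akad. Nauk {\bf361} (1998), 595--596.

\bibitem[KLR]{KLR} A.~Kushner, V.~Lychagin, V.~Rubtsov, \emph{Contact Geometry
and Non-linear Differential Equations}, Cambridge University Press, 2007.

\bibitem[L]{L} V.\,V.~Lychagin, \emph{Contact geometry and non-linear
second-order differential equations}, Russian Math. Surveys {\bf34}:1 (1979),
149--180.

\bibitem[LRC]{LRC} V.\,V.~Lychagin, V.\,N.~Rubtsov, I.\,V.~Chekalov, \emph{A
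classification of Monge--Amp\`ere equations}, Ann. Sci. \'Ecole Norm. Sup. (4)
{\bf26} (1993), 281--308.

\bibitem[St]{St} S.~Sternberg, \emph{Lectures on Differential Geometry},
Prentice-Hall, 1964.

\end{thebibliography}

\end{document}
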